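\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}{\mathrm{ENC}}
\newcommand{\dwc}{d_{\mathrm{wc}}}
\newcommand{\davg}{d_{\mathrm{avg}}}
\newcommand{\uwc}{u_{\mathrm{wc}}}
\newcommand{\uavg}{u_{\mathrm{avg}}}
\newcommand{\pmin}{p_{\min}}

\title{Local Decode and Update: Polylogarithmic Cost \\ and the Limits of Worst-Case Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how many bits of a compressed memoryless source must be accessed in order to read or rewrite a fragment of it. We give a universal scheme, of rate within $\eps$ of the entropy, that decodes a symbol with $O(\log^2(1/\eps))$ probes in the worst case and updates it with $O(\log^2(1/\eps))$ probes on average. The scheme of Vatedka and Tchamkerten needs $O(\eps^{-2}\log(1/\eps))$ probes on average for both operations. We then answer their question on worst-case locality in the negative: no scheme of nontrivial rate has constant worst-case cost for both operations. Finally, we achieve worst-case cost $O(\log\log\log n)$ for both, at blocklength $n$. This improves on the previous bound $O(\log\log n)$ and disproves a conjecture that the latter is optimal. The triple logarithm is optimal among schemes of locality $t$ in which every codeword bit is accessible from at most $2^{O(t)}$ message positions.
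\end{abstract}

\section{Introduction}

Large data sets are often kept in compressed form on a remote server, while their users read and edit only small pieces at a time. A client who corrects one entry of a stored genome, for instance, should not have to download and recompress the whole file. The natural cost of an operation in this setting is the number of codeword bits that it reads or writes.

Consider the compression of an i.i.d.$\sim p_X$ sequence $X^n$ at rate $H(p_X)+\eps$. Write $d(s)$ for the cost of decoding $s$ consecutive symbols and $u(s)$ for the cost of replacing them, with subscripts for the average and the worst case. Vatedka and Tchamkerten~\cite{VT} achieved
\[
\davg(s),\ \uavg(s)=O\Big(s+\frac1{\eps^2}\log\frac1\eps\Big)
\]
universally, with error probability $2^{-2^{\Omega(\sqrt{\log n})}}$. They asked for the right dependence on $\eps$, and they asked whether the averaging can be removed: is there a scheme with
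\[
(\dwc(1),\uwc(1))=(O(1),O(1))\ ?
\]
We improve the dependence on $\eps$ exponentially, and we show that the answer to the second question is no. Our results are as follows.
\begin{itemize}
\item A universal scheme with error probability exponentially small in $n$ achieves
\[
\dwc(s)=O\Big(s+\log^2\frac1\eps\Big),\qquad \uavg(s)=O\Big(s+\sqrt s\,\log^2\frac1\eps\Big).
\]
\item Every scheme of nontrivial rate has $\max\{\dwc(1),\uwc(1)\}\ge\log\log^*n-O(1)$.
\item A second universal scheme achieves
\[
\dwc(1),\ \uwc(1)=O\Big(\log\log\log n+\log^3\frac1\eps\Big).
\]
\item This order in $n$ is optimal among schemes of locality $t$ in which each codeword bit is accessible from at most $2^{O(t)}$ positions. Without that restriction, we do not close the gap between $\log\log^*n$ and $\log\log\log n$.
\end{itemize}

\subsection*{Related works: bitprobe and word-RAM models}

We work in the bitprobe model, in which local decoding of random sources was studied by Makhdoumi \emph{et al.}~\cite{MHMP}. Mazumdar \emph{et al.}~\cite{MCW} achieved $\dwc(1)=O(\frac1\eps\log\frac1\eps)$ and showed that $\Omega(\log\frac1\eps)$ probes are needed for non-dyadic sources. Tatwawadi \emph{et al.}~\cite{TBW} gave a universal scheme. These schemes have no efficient updates, whereas the codes of Montanari and Mossel~\cite{MM} have efficient updates but no local decoding.

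The closest work after~\cite{VT} is by Vatedka, Chandar and Tchamkerten~\cite{VCT}. They achieved $\dwc(1)=O(\log\log n)$ and $\uwc(1)=O(\frac1\eps\log\log n)$, with a codeword that depends on the history of updates. They also proved that $\dwc(1)+\uwc(1)=\Omega(\log\log n)$ under three assumptions: (A1) the local algorithms also serve as global encoder and decoder, (A2) the codeword is a function of the current message, and (A3) the largest degrees in the encoding and decoding graphs are within a constant factor of the average ones. They conjectured that this converse survives the removal of (A3), and even of (A2).

In the word-RAM model, P\u{a}tra\c{s}cu~\cite{Pat} introduced the spillover representation, and Li, Liang, Yu and Zhou~\cite{LLYZ} made it dynamic. Blelloch \emph{et al.}~\cite{BHKLZ} recently obtained entropy-compressed arrays with constant-time queries and updates. Bender \emph{et al.}~\cite{tiny} showed that pointers into a dynamically allocated table can be shortened to $\Theta(\log\log\log n)$ bits. A word has $\Theta(\log n)$ bits, so these time bounds do not directly give small bitprobe costs. Our schemes nevertheless borrow from several of these works, as explained in Sections~\ref{sec:conn} and~\ref{sec:wc}.

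Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. The two schemes are analyzed in Sections~\ref{sec:avg} and~\ref{sec:wc}, and the converse is proved in Section~\ref{sec:converse}. Section~\ref{sec:end} lists what remains open.

\subsection*{Notation}
Logarithms are binary, and $\log^*n$ is the number of times the logarithm must be applied to $n$ to reach a value at most $1$. We write $[n]=\{1,\dots,n\}$ and $q=|\cX|\ge2$. The type $\tau=(\tau_a)_{a\in\cX}$ of a string lists the number of occurrences of each symbol, and $|\tau|$ is the length of the string. For a distribution $p$ we put $p^\tau=\prod_ap(a)^{\tau_a}$. Unless stated otherwise, implied constants depend only on $q$.

\section{Queries, updates and errors}\label{sec:model}

\begin{definition}[Compression scheme]
A scheme of length $n$ and rate $R$ consists of an encoder $\enc:\cX^n\to\{0,1\}^{\lfloor nR\rfloor}$, a local decoder and a local updater. The local algorithms are deterministic and adaptive, and they keep no memory between calls. A \emph{probe} is a read or a write of one codeword bit.
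\end{definition}

\subsection{Queries}
The local decoder receives an interval of $[n]$ and returns its estimate of the symbols in it. The whole message is decoded by querying every position. We denote by $\dwc(s)$ the largest number of probes made on an interval of length $s$, over all contents of the memory.

\subsection{Updates}
The local updater receives an interval and new symbols for it, and modifies the codeword. Its worst-case cost $\uwc(s)$ is defined like $\dwc(s)$. Its average cost $\uavg(s)$ is the expected number of probes, maximized over intervals of length $s$, when the codeword is $\enc(X^n)$ and the new symbols are fresh samples from $p_X$.

Updates must be repeatable, since a single one can always be recorded in a few spare bits. A \emph{schedule} is a fixed sequence of positions. Starting from $\enc(X^n)$, these positions are updated in turn with fresh samples from $p_X$. We let $P_e(T)$ be the largest probability, over schedules of length at most $T$, that some symbol of the final message is decoded wrongly. If the updater always returns the encoding of the new message, then $P_e(T)$ is the usual error probability $P_e(0)$.

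We call a scheme \emph{history independent} if it comes with a set of \emph{good} messages such that $\enc(x^n)$ is decoded correctly for good $x^n$, and the updater turns $\enc(x^n)$ into $\enc(\tilde x^n)$ whenever both messages are good.

The \emph{footprint} $\cN_i$ of position $i$ is the set of codeword bits that can be probed, for some content of the memory, when the single symbol $i$ is decoded or updated. The \emph{degree} of a bit is the number of footprints that contain it. The \emph{congestion} $\kappa$ of the scheme is the largest degree.

\section{Main results}\label{sec:results}

In the first two theorems, $0<\eps\le1/2$, $\eps\le R\le\log q+1$, and $n$ is large enough in terms of $q$ and $\eps$. The schemes depend only on $q,R,\eps,n$, and the bounds hold for every source with $H(p_X)\le R-\eps$.

\begin{theorem}[Worst-case decoding and average update]\label{thm:avg}
There is an explicit history independent scheme of rate $R$ with $P_e(T)\le(T+1)2^{-\Omega(\eps^{13}n)}$ such that, for all $1\le s\le n$,
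\[
\dwc(s)=O\Big(s+\log^2\frac1\eps\Big),\qquad \uavg(s)=O\Big(s+\sqrt s\,\log^2\frac1\eps\Big).
\]
For fixed $\eps$, the whole message can be encoded and decoded in time quasilinear in $n$.
\end{theorem}

Note that $\uavg(s)=O(s+\log^4(1/\eps))$ for every $s$. The scheme occasionally relocates many blocks during one update. Our second scheme never relocates a block.

\begin{theorem}[Worst-case decoding and worst-case update]\label{thm:wc}
There is an explicit scheme of rate $R$ with $P_e(T)\le(T+1)2^{-\log^2n}$ and
\[
\dwc(s)=O\Big(s+\log\log\log n+\log^2\frac1\eps\Big),\qquad \uwc(1)=O\Big(\log\log\log n+\log^3\frac1\eps\Big).
\]
Its congestion satisfies $\log\kappa=O(\log\log\log n+\log(1/\eps))$.
\end{theorem}

This disproves the conjecture of~\cite{VCT} that the $\Omega(\log\log n)$ converse holds for schemes that need not satisfy (A2). Some growth with $n$ is, however, unavoidable.

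\begin{theorem}[Converse]\label{thm:conv}
Let $p_X$ give positive probability to every symbol, and let $R<\log q$. Consider any scheme of rate $R$, possibly tailored to $p_X$, with $P_e(n)\le1/2$. Put $t=\max\{\dwc(1),\uwc(1)\}$. Then, as $n\to\infty$,
\begin{enumerate}
\item[(i)] $t\ge\log\log^*n-O(1)$;
\item[(ii)] $t+\log\kappa\ge(1-o(1))\log\log\log n$.
\end{enumerate}
The order terms depend only on $p_X$ and $R$.
\end{theorem}

Part (i) needs none of (A1)--(A3). Combining part (ii) with Theorem~\ref{thm:wc} gives a tight bound.

\begin{corollary}
Let $p_X$ have full support and let $H(p_X)<R<\log q$. Over all schemes of rate $R$ with $P_e(n)\le1/2$, the minimum of $\dwc(1)+\uwc(1)+\log\kappa$ is $\Theta(\log\log\log n)$.
\end{corollary}

\subsection*{Discussion}
By Theorems~\ref{thm:avg} and~\ref{thm:conv}, constant worst-case decoding is compatible with constant average update, but not with constant worst-case update.

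Footprints have size $O(2^t)$, so the average degree of a bit is $O(2^t)$ as well. A scheme whose degrees are balanced, in the spirit of (A3), therefore has $\kappa=O(2^t)$. Part (ii) of Theorem~\ref{thm:conv} then gives $t=\Omega(\log\log\log n)$.

The decoding cost in Theorem~\ref{thm:avg} is the square of the lower bound of~\cite{MCW}. That lower bound can be met if we accept the update cost of~\cite{VT}.

\begin{proposition}\label{prop:opt}
For a known source, rate $H(p_X)+\eps$ and $P_e(T)\le(T+1)2^{-\Omega_\eps(n)}$ are achievable with
\[
\dwc(1)=O\Big(\log\frac1\eps\Big),\qquad \uavg(1)=O\Big(\frac1{\eps^2}\log\frac1\eps\Big),
\]
where the constants depend on $p_X$.
\end{proposition}

The proof, in Appendix~\ref{app:opt}, is nonconstructive. For static data, the constant-time dictionary of Hu \emph{et al.}~\cite{HLYZZ} is a closely related result.

\section{Proof of Theorem~\ref{thm:avg}}\label{sec:avg}

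\subsection{Intuition}
Blocks need length polynomial in $1/\eps$ before their empirical entropy concentrates, so we cannot afford to read a whole block. We therefore encode each block along a binary tree, in such a way that an operation visits only one path.

The resulting string has variable length and occasionally exceeds the space reserved for it. We view the blocks as the edges of a graph whose vertices hold spare space. The overflowing blocks form a very sparse random subgraph, and each of them can be served by one of its two endpoints.

The lemmas on which the construction relies are proved in Appendix~\ref{app:lemmas}.

\subsection{Block code}
Let $b\ge2$ be a power of two and let $w=(2q+2)\log b$. For a type $\tau$ define
\[
\Lambda(\tau)=\sum_a\tau_a\log\frac{|\tau|}{\tau_a}=\min_p\log\frac1{p^\tau},\qquad M(\tau)=\max\{0,\lfloor\Lambda(\tau)\rfloor-w\}.
\]
The function $\Lambda$ is nonnegative, superadditive and at most $|\tau|\log q$. It follows that
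\[
g(\tau_1,\tau_2):=M(\tau_1+\tau_2)-M(\tau_1)-M(\tau_2)\ge0 .
\]
Set $Z(\tau)=1$ when $|\tau|=1$. When $|\tau|$ is a larger power of two, set
\begin{equation}\label{eq:Z}
Z(\tau)=\sum_{\tau_1+\tau_2=\tau,\ |\tau_1|=|\tau_2|}\big\lceil Z(\tau_1)Z(\tau_2)\,2^{-g(\tau_1,\tau_2)}\big\rceil .
\end{equation}
Lemma~\ref{lem:spill} shows that $Z(\tau)\le2^{w+2}$ whenever $|\tau|\le b$.

Place the symbols of a block at the leaves of a complete binary tree, and identify each node with its interval of positions. A node $v$ is described by its type $\tau_v$, a \emph{spill} $z_v\in\{0,\dots,Z(\tau_v)-1\}$, and a string $S_v$ of $M_v=M(\tau_v)$ bits. At a leaf the spill is $0$ and the string is empty. At a node whose children are described by $(\tau_1,z_1,S_1)$ and $(\tau_2,z_2,S_2)$, let $y=z_1Z(\tau_2)+z_2$ and $g=g(\tau_1,\tau_2)$.
\begin{itemize}
\item The spill $z_v$ is the index of the pair $(\tau_1,\lfloor y/2^g\rfloor)$ among the $Z(\tau_v)$ pairs counted by~\eqref{eq:Z}.
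\item The string $E_v$ consists of the $g$ lowest binary digits of $y$, least significant first. As $y<2^{2w+4}$, its digits after the first $2w+4$ are zero. We call them \emph{padding}.
\item The string $S_v$ consists of the bits of $S_1$ and $S_2$, interleaved by the bijection of Lemma~\ref{lem:merge} with $r=\lceil\log(b\log q)\rceil$, followed by $E_v$.
\end{itemize}
The \emph{header} of the block is the type and the spill of the root, written in a field of $O(\log b)$ bits. The \emph{body} is the string of the root. Its length is determined by the header and is at most $\Lambda$ of the block's type.

\subsection{Local decoding and updating within a block}

\begin{lemma}\label{lem:block}
Let $I$ be an interval of $s$ positions of a block.
\begin{enumerate}
\item[(a)] The symbols in $I$ can be decoded with $O(s+\log^2b)$ probes.
\item[(b)] Given new symbols for $I$, the header and body can be turned into those of the new block. This takes $O(\log^3b)$ probes if $s=1$. It takes $O(s+\sqrt s\log^2b)$ probes on average if all old and new symbols are i.i.d.
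\end{enumerate}
The updater knows the new header before it writes anything, and it writes every position of the new body that lies beyond the old one.
\end{lemma}

\begin{proof}
(a) Read the header and descend through the nodes that meet $I$. At such a node $v$, the pair $(\tau_v,z_v)$ gives the types of both children and $\lfloor y/2^g\rfloor$. The types found so far determine where $E_v$ lies in the body. Reading at most $2w+4$ of its bits gives $y$, and hence both spills. The type of a leaf is its symbol.

The string $E_v$ is empty unless $v$ has more than $w/\log q$ leaves. Only $O(s/w+\log b)$ such nodes meet $I$, which gives the bound.

(b) First run (a). This reveals the types and spills of all nodes that meet $I$ and of their children. The new types, spills and strings $E_v$ of the nodes that meet $I$ can then be computed with no further probes.

Let $v$ meet $I$. Without probing, we can trace each position of the old or the new $S_v$ to one of two origins: a known bit of some $E_{v'}$ with $v'$ meeting $I$, or a specific position of $S_u$ for a maximal node $u$ disjoint from $I$. Call a position of the new $S_v$ \emph{clean} if it also exists in the old $S_v$, and either has the same origin in some such $S_u$ in both strings or is padding in both.

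A clean position of the body needs no action. Any other position needs one write and at most one read, and we do all reads first. Finally we rewrite the header and erase the positions vacated at the end of the body.

Let $c_v$ be the number of positions that are not clean, with $c_v=0$ if $v$ is disjoint from $I$. Let $\delta_v$ be the absolute change of $M_v$. If $v\subseteq I$, then $c_v\le|v|\log q$. Otherwise, if $v$ has children $v_1,v_2$, then
\[
c_v\le c_{v_1}+c_{v_2}+O(\log b)\,(1+\delta_{v_1}+\delta_{v_2}+\delta_v).
\]
Indeed, a clean position of a child stays clean unless the interleaving moves it, and by Lemma~\ref{lem:merge} it moves $O(\log b)(\delta_{v_1}+\delta_{v_2})$ positions. Moreover, all but $2w+4+\delta_{v_1}+\delta_{v_2}+\delta_v$ positions of the new $E_v$ were padding before and remain so.

At most $2\log b$ nodes meet $I$ without being contained in it. Let $\mathcal U$ consist of these nodes, their children and the root. The total cost is
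\[
O\Big(s+\log^2b+\log b\sum_{v\in\mathcal U}\delta_v\Big),\qquad |\mathcal U|=O(\log b).
\]
By Lemma~\ref{lem:fluct}, $\delta_v=O(\log b)$ when $s=1$, and $\bE\,\delta_v=O(\sqrt s)$ in the i.i.d.\ case.
\end{proof}

\subsection{Compression scheme}\label{sec:outer}
Let $b$ be the least power of two that is at least $\max\{\eps^{-5},b_*\}$, where $b_*$ is a large constant depending on $q$. Cut the message into $N=\lfloor n/b\rfloor$ blocks and store the remaining symbols verbatim.

Put $m=\lfloor(R-\eps/2)b\rfloor$, and call a block \emph{long} if its body has more than $m$ bits. Since $\eps^2b\ge b^{3/5}$, Lemma~\ref{lem:fluct} shows that each block is long with probability at most
\begin{equation}\label{eq:delta}
\delta:=2^{-\sqrt b}\le b^{-2}.
\end{equation}

Take the $D$-regular graph on $V$ vertices given by Lemma~\ref{lem:graph} with $d=b$, and identify the blocks with $N$ distinct edges. The codeword has two parts.
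\begin{itemize}
\item Each block has a \emph{record}, which holds its header, a pointer of $O(\log b)$ bits, and the first $m$ bits of its body.
\item Each vertex has a \emph{bin} of $\lceil3\sqrt D\rceil$ slots, each of $b\lceil\log q\rceil$ bits.
\end{itemize}
A long block keeps the rest of its body in a slot at one of its endpoints. Its pointer names the endpoint and the slot. All unused bits are zero.

Slots are assigned by the following rule. While unassigned long blocks remain, take the least vertex incident with at least one and at most $3\sqrt D$ of them, and give them its slots in a fixed order. Running this rule on a single connected component of the long blocks gives the same assignment there as running it on all of them.

Call a message \emph{good} if it has at most $N/D^{3/2}$ long blocks. For a good message the rule never gets stuck. Indeed, if $U$ is the set of endpoints of the unassigned blocks, then $|U|\le2N/D^{3/2}\le V/\sqrt D$. By Lemma~\ref{lem:graph}, $U$ spans at most $\frac32\sqrt D|U|$ edges, so one of its vertices is eligible. Messages that are not good are encoded as the zero word.

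\subsection{Bounds on rate, error probability and locality}

\subsubsection{Rate}
The bins occupy $O(V\sqrt D\,b)=O(n/\sqrt b)$ bits. The total length is thus at most $(R-\eps/2)n+O(n/\sqrt b+b)$. Since $1/\sqrt b\le\eps b^{-3/10}$, this is at most $\lfloor nR\rfloor$ when $b_*$ and $n$ are large.

\subsubsection{Local decoding}
For each block that meets the queried interval, read the header and the pointer and apply Lemma~\ref{lem:block}(a). The decoder stops if it meets an invalid field. There are at most $s/b+2$ such blocks, so $\dwc(s)=O(s+\log^2b)$.

\subsubsection{Local updating}
The updater first computes the new headers of the blocks that meet the interval. Let $F$ be the set of all blocks that are long before or after the update. An affected block outside $F$ is updated within its record by Lemma~\ref{lem:block}(b). Summed over the affected blocks, these steps cost $O(s+\sqrt s\log^2b)$ on average, because at most two blocks are covered only in part.

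For an affected block in $F$, the updater finds its connected component in $F$ by reading the headers of adjacent edges. It reads all records and bins of that component, recomputes them, and writes them back. This costs $O(b^2)$ probes per edge of the component. If the old and new messages are both good, the result is the encoding of the new one.

Blocks belong to $F$ independently, each with probability at most $2\delta$, and each edge is adjacent to fewer than $2D$ others. By counting paths, the expected number of edges explored from a given block is at most
\[
\sum_{j\ge0}(2D)^j(2\delta)^{j+1}\le4\delta .
\]
The expected extra cost is therefore $O(\delta b^2)=O(1)$ per affected block.

\subsubsection{Error probability}
Let $k=N/D^{3/2}$. By the Chernoff bound, a message fails to be good with probability at most $(e\delta N/k)^k\le2^{-k}$, and $k=\Omega(n/b^{5/2})=\Omega(\eps^{13}n)$. A union bound over the $T+1$ successive messages bounds $P_e(T)$. No update needs more than $O(n)$ probes, so messages that are not good add $o(1)$ to $\uavg(s)$.

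\subsubsection{Computational complexity}
For fixed $\eps$, each block is processed in constant time. The graph and the slot assignment can be computed in quasilinear time. Since $\log b=O(\log(1/\eps))$, Theorem~\ref{thm:avg} follows.\qed

\subsection{Connections with earlier data structures}\label{sec:conn}
The block code is a streamlined version of the dynamic augmented B-trees of Li \emph{et al.}~\cite{LLYZ}, which build on the spills of~\cite{Pat}. In particular, Lemma~\ref{lem:merge} is their two-way adapter, for which we include a short proof. A cost polylogarithmic in $b$ can already be read from their work by taking words of $\log b$ bits. What Lemma~\ref{lem:block} adds is the exponent two and the bounds for fragments.

The outer layer is a deterministic form of cuckoo hashing~\cite{PR}, with the randomness supplied by the source. It replaces the multilevel construction of~\cite{VT}, and it is the reason why decoding is constant in the worst case.

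\section{Proof of Theorem~\ref{thm:wc}}\label{sec:wc}

We keep the block code and change the way slots are assigned. A block that becomes long goes to the less loaded of its two bins and stays there. Loads then remain $O(\log\log n)$, so a load or a slot number takes only $O(\log\log\log n)$ bits.

This is the two-choice principle of Azar \emph{et al.}~\cite{ABKU}, which also underlies the tiny pointers of~\cite{tiny}. Our analysis adapts the witness trees of~\cite{Cole,Voc} to a fixed graph of large girth, with no random hash functions.

\subsection{Encoding}
Let $k=\lceil2\log\log n\rceil$ and $h=3k$. Let $b$ be the least power of two that is at least $\max\{\eps^{-5},b_*,\log^3h\}$. Blocks, long blocks and records are as in Section~\ref{sec:outer}, except that pointers now have $O(\log h)$ bits. The bound~\eqref{eq:delta} still holds.

Use the graph of Lemma~\ref{lem:graph} with $d=hb$. For large $n$ its girth exceeds $2k$, and for large $b_*$ we have
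\begin{equation}\label{eq:Ddelta}
D\delta\le3b\,2^{b^{1/3}-\sqrt b}\le1/2 .
\end{equation}
Each bin has $h$ slots, a counter that holds its load, and an array that holds the numbers of its free slots as a stack. The counter locates the top of the stack. Taking or returning a slot thus costs $O(\log h)$ probes.

The bins occupy $O(Vhb)=O(n/b)$ bits and the pointers $O(n/b^{2/3})$ bits, so the rate is at most $R$ as before. The encoder handles the blocks one at a time. It gives each long block a slot in the less loaded of its two bins, breaking ties by a fixed rule.

\subsection{Local decoding and update algorithm}
Decoding is unchanged. To update a symbol, first compute the new header of its block. If the block becomes long, take a slot from the less loaded of its two bins and record the pointer; if both bins are full, stop. Then complete the update as in Lemma~\ref{lem:block}(b). If the block has ceased to be long, return its slot. Slots need not be cleared, because every position beyond the old body is written.

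An update costs $O(\log^3b+\log h)$ probes, and decoding costs $O(s+\log^2b+\log h)$. An operation touches only one record and two bins, so $\kappa\le Db=O(hb^2)$. Since $\log b=O(\log(1/\eps)+\log\log h)$, these are the bounds claimed in the theorem.

\subsection{Probability of error}
Fix a schedule. Count the $N$ steps of the encoder and the $T$ updates as $N+T$ consecutive steps, and regard a block as not long until it has been encoded. Consider the same process with bins of unlimited size. It agrees with the real one until some load exceeds $h$, so it suffices to bound the probability that a load ever reaches $3k$.

If block $e$ is long after step $\tau$, let $\sigma_e(\tau)$ be the last step up to $\tau$ at which it became long. This depends only on the history of the symbols of $e$.

Suppose that bin $v$ has load at least $3j$ after step $\tau$, where $j\ge1$. Each of its three most recent occupants $e$ found at least $3j-3$ blocks there on arrival. Since $e$ chose $v$, its other endpoint also had load at least $3(j-1)$ after step $\sigma_e(\tau)-1$. Whichever edge we used to reach $v$, two of these three occupants are different from it.

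Starting from a bin of load $3k$ after step $\tau$ and repeating this argument, we obtain a complete binary tree of depth $k$ whose paths do not backtrack. Because the girth exceeds $2k$, its $\ell=2^{k+1}-2$ edges are distinct. Give the two edges at the root the time $\tau$. If an edge $e$ has time $\tau_e$, give its children the time $\sigma_e(\tau_e)-1$. Then every edge of the tree is long at its own time.

For each $\tau$ there are at most $VD^\ell$ such trees. Fix one, and reveal the histories of its blocks from the root downwards. These histories are independent, the time of an edge is determined by the histories of its ancestors, and at any fixed time a block is long with probability at most $\delta$. Hence all edges are long at their times with probability at most $\delta^\ell$. Using~\eqref{eq:Ddelta} and $\ell\ge2\log^2n-2$, we get
\[
P_e(T)\le(N+T)V(D\delta)^\ell\le(T+1)\,2^{-\log^2n}.
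\]
This proves Theorem~\ref{thm:wc}.\qed

\begin{remark}
In the binary setting of~\cite{VCT}, with $p_X(1)\le1/2$, the scheme can be made to satisfy (A1): start from the encoding of the zero message and write the symbols with the updater. A partly written block has expected empirical entropy at most $H(p_X)$, so it also obeys~\eqref{eq:delta}, and the proof above applies.
\end{remark}

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:converse}

\subsection{Intuition}
If a decoded symbol depends on only a few random inputs, then it is either never wrong or wrong with noticeable probability. By counting, the first alternative fails for a constant fraction of the symbols. This observation is also the basis of the converse in~\cite{VCT}.

Two obstacles arise in general. The first is that one update can influence another through a long chain of intermediate updates. We keep such chains short by ordering the updates according to a graph coloring, as is done for local computation algorithms~\cite{EMR}.

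The second is that a bit of high degree can carry information between any two updates that use it. There are few such bits, a fact also exploited in static bitprobe bounds~\cite{Viola}, but here they may change at every step. We guess their contents at a limited number of instants and pay for the guess with a union bound.

\subsection{Local witnesses}
In this section constants may depend on $p_X$ and $R$. Put
\[
\gamma=\tfrac12(1-R/\log q),\qquad \pmin=\min_ap_X(a),\qquad K=(q+1)2^t .
\]
An adaptive algorithm that makes at most $t$ probes can reach fewer than $2^t$ bits. Hence $|\cN_i|\le K$ for all $i$.

Let $D\le D'$ be positive integers. A bit is \emph{light} if its degree is at most $D$, and \emph{heavy} if its degree exceeds $D'$. The set $\mathcal H$ of heavy bits has size at most $Kn/D'$. Let $I$ be the set of positions whose footprints contain only light and heavy bits. We will choose $D$ and $D'$ so that
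\begin{equation}\label{eq:gap}
|I|\ge(1-\gamma)n .
\end{equation}

Call two positions of $[n]$ \emph{adjacent} if their footprints share a light bit. Put
\[
\Delta=KD,\qquad \Theta=\Delta^{2\Delta+2},\qquad L=\Delta\Theta .
\]
Each position has fewer than $\Delta$ neighbors, so a ball of radius $2\Delta+2$ has at most $\Theta$ elements. Give the positions \emph{colors} in $[\Delta]$ so that adjacent positions have different colors. Also give them labels in $[\Theta]$ so that positions within distance $2\Delta+2$ have different labels. The \emph{phase} $\phi(j)\in[L]$ of a position is the lexicographic rank of its pair (color, label).

For $i\in I$, let $B_i$ be the set of $j\in I$ from which some path in $I$, with strictly increasing colors, leads to $i$ or to a neighbor of $i$. Paths of length zero are allowed. Let $A_i$ be the ball of radius $\Delta+1$ around $i$. Then $A_i$ contains $B_i$ and all neighbors of $B_i$, we have $|A_i|\le\Theta$, and the elements of $B_i$ have distinct phases.

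Fix an initial codeword $c_0$. An \emph{environment} is a tuple $\bz=(z_1,\dots,z_{L+1})$ of assignments to the heavy bits. Given $\bz$ and $y\in\cX^I$, the \emph{virtual run} starts from $c_0$ and updates each $j\in I$ to $y_j$, in order of phase, with ties broken by a fixed rule. Just before updating $j$, it overwrites the heavy bits with $z_{\phi(j)}$. At the end it overwrites them with $z_{L+1}$.

\begin{lemma}\label{lem:witness}
Assume~\eqref{eq:gap}. For every $c_0$ and $\bz$ there are a set $\cF\subseteq I$ with $|\cF|\ge\gamma n/\Theta$, whose balls $A_i$ are pairwise disjoint, and symbols $y_j^*$ for $j\in\bigcup_{i\in\cF}B_i$, with the following property. For $i\in\cF$, the decoder errs at $i$ after each of these runs:
\begin{enumerate}
\item[(a)] any virtual run in which $y_j=y_j^*$ for all $j\in B_i$;
\item[(b)] any real sequence of updates from $c_0$ that meets three conditions. The positions of $A_i$ that it updates are exactly those of $B_i$, once each and in order of phase. Each $j\in B_i$ receives $y_j^*$ at a moment when the heavy bits of $\cN_j$ agree with $z_{\phi(j)}$. At the end, the heavy bits agree with $z_{L+1}$.
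\end{enumerate}
\end{lemma}

\begin{proof}
Call $i\in I$ \emph{fragile} if, for some $y$, the decoder does not return $y_i$ after the virtual run. The final memory of a virtual run determines $y$ at all positions of $I$ that are not fragile. It takes at most $2^{nR}$ values, so there are at most $nR/\log q=(1-2\gamma)n$ such positions. By~\eqref{eq:gap}, at least $\gamma n$ positions are fragile.

Choose $\cF$ greedily among them, with mutual distances greater than $2\Delta+2$. For each $i\in\cF$, take $y^*$ on $B_i$ from a vector $y$ that makes the decoder err at $i$.

We claim that, in all runs of kinds (a) and (b), the update of each $j\in B_i$ finds the same contents in $\cN_j$. For the heavy bits this holds by assumption. A light bit of $\cN_j$ holds either its initial value or the value left by the last earlier update whose footprint contains it. In a virtual run, that update is at a neighbor of $j$ in $I$ of smaller color, which lies in $B_i$. In a run of kind (b) it is at a position of $A_i$, which again lies in $B_i$. In both cases it is therefore at the element of $B_i$ of largest phase below $\phi(j)$ whose footprint contains the bit. The claim follows by induction on the phase.

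Every position of $I$ whose footprint contains a light bit of $\cN_i$ also lies in $B_i$. So the same argument shows that the final contents of $\cN_i$ are the same in all these runs. The decoder therefore gives the same wrong answer in all of them.
\end{proof}

\subsection{Proof of part (ii)}
Take $D=D'=\kappa$, so that $I=[n]$ and no bit is heavy. Use the schedule that updates every position in order of phase. The real run is then a virtual run.

Given $c_0$, the events that the new symbols agree with $y^*$ on $B_i$ are independent for $i\in\cF$, and each has probability at least $\pmin^\Theta$. By Lemma~\ref{lem:witness}(a),
\[
1-P_e(n)\le\exp\big(-\gamma n\,\pmin^\Theta/\Theta\big).
\]
Thus $P_e(n)\le1/2$ forces $\Theta=\Omega(\log n)$, that is, $(2\Delta+2)\log\Delta\ge\log\log n-O(1)$. Since $\log\Delta=t+\log\kappa+O(1)$, part (ii) follows.\qed

\subsection{Proof of part (i)}
Given $D$, put $\eta_0=\gamma/\Theta$ and, for $e=1,\dots,L$,
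\begin{equation}\label{eq:params}
\beta_e=2^{-K-3}\eta_{e-1},\qquad T_e=\Big\lfloor\frac{\eta_{e-1}\beta_en}{8}\Big\rfloor,\qquad \eta_e=\frac{\pmin(\eta_{e-1}\beta_e)^2}{256}.
\end{equation}
Define
\[
D'=\lceil4K(L+1)/\eta_L\rceil ,
\]
which exceeds $D$ and does not depend on $n$.

\begin{lemma}\label{lem:epochs}
If~\eqref{eq:gap} holds for this $D'$ and $n\ge D'^2$, then $P_e(n)\ge1-2\sqrt n\,e^{-\sqrt n}$.
\end{lemma}

\begin{proof}
The parameters satisfy
\[
\frac{\eta_{e-1}\beta_en}{16}\le T_e\le\frac{n}{64\Theta},\qquad \sum_eT_e\le\frac n2 .
\]
As the schedule, take the first $\sum_eT_e$ entries of a uniformly random permutation of $[n]$. Cut it into consecutive \emph{epochs} of lengths $T_1,\dots,T_L$. Condition on the initial codeword $c_0$.

\emph{Representative assignments.} Say that an assignment $z$ to the heavy bits \emph{represents} epoch $e$ if the following holds for all but $2^K\beta_en$ positions $j$: the heavy bits of $\cN_j$ agree with $z$ just before at least $\beta_eT_e$ of the updates of the epoch.

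In every run, every epoch has a representative. To see this, let $z$ be the content of the heavy bits just before a uniformly chosen update of the epoch. The heavy bits of $\cN_j$ show at most $2^K$ patterns, so the pattern chosen has frequency below $\beta_e$ with probability at most $2^K\beta_e$. The expected number of exceptional positions is thus at most $2^K\beta_en$.

\emph{One environment.} Fix $\bz$, and with it the set $\cF$ and the symbols $y^*$ of Lemma~\ref{lem:witness}. Call $i\in\cF$ \emph{alive} after epoch $e$ if two conditions hold. First, the positions of $A_i$ updated so far are exactly the $j\in B_i$ with $\phi(j)\le e$. Second, each such $j$ received $y_j^*$ during epoch $\phi(j)$, at a moment when the heavy bits of $\cN_j$ agreed with $z_{\phi(j)}$. Initially at least $\eta_0n$ indices are alive.

Let $\mathcal E(\bz,e)$ be the event that at least $\eta_{e-1}n$ indices are alive before epoch $e$, that $z_e$ represents this epoch, and that fewer than $\eta_en$ indices are alive after it. We claim that
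\begin{equation}\label{eq:claim}
\Pr[\mathcal E(\bz,e)]\le2\exp(-\eta_en/2).
\end{equation}

Condition on the earlier epochs, write $\eta,\beta,T$ for $\eta_{e-1},\beta_e,T_e$, and assume that at least $\eta n$ indices are alive. Let $S$ be the set of those alive indices $i$ for which $B_i$ has an element $j(i)$ of phase $e$. Each update touches at most one of the disjoint balls. So if $|S|<\eta n/2$, then at least $\eta n/2-T\ge\eta_en$ indices outside $S$ stay alive, and the event cannot occur. Assume from now on that $|S|\ge\eta n/2$.

An update is a \emph{hit} for $i\in S$ if it is the first of the epoch to touch $A_i$, it writes $y_{j(i)}^*$ at position $j(i)$, and the heavy bits of $\cN_{j(i)}$ agree with $z_e$ just before it. Let $\mu_\tau$ be the number of $i\in S$ for which this agreement holds just before the $\tau$th update. At most $T$ balls have been touched in the epoch by then. Hence the conditional probability $a_\tau$ that this update is a hit satisfies
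\[
a_\tau\ge\pmin(\mu_\tau-T)/n .
\]
If $z_e$ represents the epoch, then $\sum_\tau\mu_\tau\ge(\eta n/2-\eta n/8)\beta T$. Since $\eta\beta n/16\le T\le\eta\beta n/8$, this gives
\[
\sum_\tau a_\tau\ge\frac{\pmin\eta\beta T}{4}\ge4\eta_en .
\]
Let $Y_\tau$ count the hits among the first $\tau$ updates. Since $1-a/2\le e^{-a/2}$, the process $2^{-Y_\tau}\exp(\frac12\sum_{\tau'\le\tau}a_{\tau'})$ is a supermartingale. By Markov's inequality, the probability that $z_e$ represents the epoch and $Y_T<2\eta_en$ is at most
\[
2^{2\eta_en}\exp(-2\eta_en)\le\exp(-\eta_en/2).
\]

Now put $k=\lceil2\eta_en\rceil$ and follow the first $k$ indices that are hit. Such an index is alive after the epoch unless a later update of the epoch touches its ball. At least $n/2$ positions remain unused, so each update touches the ball of an index already being followed with conditional probability at most $2k\Theta/n$. The number of these updates is therefore dominated by a binomial variable of mean at most $2k\Theta T/n\le k/32$. By the Chernoff bound, it reaches $k/2$ with probability at most $2^{-k}\le\exp(-\eta_en/2)$. Outside these two exceptional events, at least $k/2\ge\eta_en$ indices are alive if $z_e$ represents the epoch. This proves~\eqref{eq:claim}.

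\emph{All environments.} There are at most $2^{(L+1)Kn/D'}\le2^{\eta_Ln/4}$ environments. By~\eqref{eq:claim}, the probability that some event $\mathcal E(\bz,e)$ occurs is at most
\[
2L\exp(-\eta_Ln/4)\le2D'\exp(-n/D')\le2\sqrt n\,e^{-\sqrt n}.
\]
Suppose that none occurs. Choose $z_1,\dots,z_L$ to represent the epochs of the actual run, and let $z_{L+1}$ be the final content of the heavy bits. By induction on $e$, at least $\eta_Ln>0$ indices are alive at the end for this environment. By Lemma~\ref{lem:witness}(b), the decoder errs at each of them.

The bound holds for every $c_0$. Averaging over $c_0$ and over the permutation, we obtain a fixed schedule with the stated error probability.
\end{proof}

It remains to find a value of $D$ for which~\eqref{eq:gap} holds. Let $D_*$ be a large constant. For $D\ge\max\{K,D_*\}$ we have $L\le2^{D^3}$. By~\eqref{eq:params},
\[
\log\frac1{\eta_e}=4\log\frac1{\eta_{e-1}}+O(K),
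\]
so $\log(1/\eta_L)\le8^L$. It follows that
\[
\log^*(D'^2)\le\log^*D+5 .
\]

Put $D_0=\max\{K,D_*\}$, $D_{r+1}=D_r'$ and $J=\lceil K/\gamma\rceil$. The $J$ intervals $(D_r,D_{r+1}]$, $0\le r<J$, are disjoint, and the bits of one footprint have degrees in at most $K$ of them. So for some $r$, at most $Kn/J\le\gamma n$ footprints contain a bit whose degree lies in $(D_r,D_{r+1}]$. Then~\eqref{eq:gap} holds with $D=D_r$.

If $n$ is large and $P_e(n)\le1/2$, Lemma~\ref{lem:epochs} forces $n<D_J^2$. Hence
\[
\log^*n\le\log^*D_0+5J=O(2^t),
\]
which is part (i).\qed

\begin{remark}
Part (i) uses uniformly random distinct positions, so it does not rely on an adversarial order. It also extends to updaters with private coins, provided that a decoding error at any time during the $n$ updates counts as a failure. Indeed, each position is updated at most once, so we may condition on the coins used at each position.
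\end{remark}

\section{Concluding remarks}\label{sec:end}

Near-entropy compression allows constant worst-case decoding with constant average update, at a cost polylogarithmic in $1/\eps$. Making both costs constant in the worst case is impossible at every nontrivial rate.

We have not determined the worst-case locality of unrestricted schemes, which lies between $\log\log^*n-O(1)$ and $O(\log\log\log n)$. By Theorem~\ref{thm:conv}(ii), a scheme of locality $o(\log\log\log n)$ would need bits of degree at least $(\log\log n)^{1-o(1)}$, which is superexponential in its locality. The other conjecture of~\cite{VCT}, that (A1) and (A2) alone force $\Omega(\log\log n)$, also remains open. Theorem~\ref{thm:wc} does not bear on it, since its codeword depends on the history.

As for the dependence on $\eps$, we do not know whether the optimal decoding cost of Proposition~\ref{prop:opt} can be combined with an update cost polylogarithmic in $1/\eps$.

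\appendices

\section{Preliminary lemmas for the proofs of Theorems~\ref{thm:avg} and~\ref{thm:wc}}\label{app:lemmas}

\begin{lemma}[Two-way adapter, after~\cite{LLYZ}]\label{lem:merge}
For $0\le a,a'\le2^r$ there are bijections
\[
\mu_{a,a'}:\{(1,j):0\le j<a\}\cup\{(2,j):0\le j<a'\}\to\{0,\dots,a+a'-1\}
\]
such that changing $a$ or $a'$ by one changes the image of at most $2(r+1)$ points of the common domain.
\end{lemma}

\begin{proof}
Send $(1,j)$ to $j$. It remains to match the intervals $A=\{0,\dots,a'-1\}$ and $B=\{a,\dots,a+a'-1\}$, regarded as disjoint sets. For $i=r,r-1,\dots,0$ in turn, and in each residue class modulo $2^i$, match an unmatched element of $A$ with an unmatched element of $B$ if both exist.

The two intervals have equal length, so in every class their numbers of elements differ by at most one. We show by induction that each class has at most one unmatched element after its stage. At stage $r$, a class contains at most one element of each interval. At a later stage it inherits at most two unmatched elements. If there are two, they must come from different intervals, and they are matched. After stage $0$ nothing is left, since $|A|=|B|$.

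What happens in a class depends only on its intersections with $A$ and $B$. Changing $a$ or $a'$ by one affects at most two classes at each stage, and each class creates at most one pair.
\end{proof}

\begin{lemma}\label{lem:spill}
If $|\tau|\le b$ is a power of two, then $Z(\tau)\le2^{w+2}$.
\end{lemma}

\begin{proof}
Fix a distribution $p$ and let $Q_j=\sum_{|\tau|=2^j}Z(\tau)2^{M(\tau)}p^\tau$, so that $Q_0=1$. A term of~\eqref{eq:Z} is rounded only if $g>0$. In that case $M(\tau)>0$, and so $2^{M(\tau)}p^\tau\le2^{\Lambda(\tau)-w}2^{-\Lambda(\tau)}=2^{-w}$. There are at most $b^{2q}$ pairs $(\tau_1,\tau_2)$ at each level. Hence
\[
Q_{j+1}\le Q_j^2+b^{2q}2^{-w}=Q_j^2+b^{-2}.
\]
By induction, $Q_j\le\exp((2^j-1)/b^2)\le2$ for $2^j\le b$. Taking $p=\tau/|\tau|$ gives $Z(\tau)\le2\cdot2^{\Lambda(\tau)-M(\tau)}\le2^{w+2}$.
\end{proof}

\begin{lemma}\label{lem:fluct}
Consider a string of length $m\le b$, and write $\Lambda$ for the value of $\Lambda$ on its type.
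\begin{enumerate}
\item[(a)] Changing one symbol changes $\Lambda$ by at most $\log b+2$.
\item[(b)] If the string is i.i.d.\ and at most $s$ given positions are resampled, the expected absolute change of $\Lambda$ is $O(\sqrt s)$.
\item[(c)] If the string is i.i.d.$\sim p_X$ and $m=b$, then
\[
\Pr[\Lambda>(H(p_X)+\eps/2)b]\le\exp\Big(-\frac{\eps^2b}{2(\log b+2)^2}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f(j)=j\log j-(j-1)\log(j-1)$ is increasing and lies between $\log j$ and $\log j+2$. Suppose that the $i$th symbol occurs $N_i$ times in the string. Deleting it lowers $\Lambda$ by $f(m)-f(N_i)\in[0,\log(m/N_i)+2]$. This gives (a).

Let $\hat p$ be the empirical distribution of an i.i.d.\ string. By exchangeability,
\[
\bE\log^2(m/N_i)=\bE\sum_a\hat p(a)\log^2(1/\hat p(a))\le2q .
\]
So resampling one position changes $\Lambda$ by $O(1)$ in mean square. The Efron--Stein inequality~\cite{BLM}, applied conditionally on the symbols that are not resampled, bounds the mean square change in (b) by $O(s)$.

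Finally, $\bE\Lambda\le\bE\log(1/p_X^\tau)=bH(p_X)$. Part (c) now follows from (a) and the bounded differences inequality~\cite{BLM}.
\end{proof}

\begin{lemma}\label{lem:graph}
For all sufficiently large $d$ and all $N\ge d^5$, there is an explicit $D$-regular graph on $V$ vertices with $d\le D\le3d$ and $2N\le DV=O(N)$. Its girth is at least $\log N/(2\log D)$, and every vertex set $U$ spans at most $D|U|^2/(2V)+\sqrt D|U|$ edges.
\end{lemma}

\begin{proof}
Let $\pi<\rho$ be primes congruent to $1$ modulo $4$. Lubotzky, Phillips and Sarnak~\cite{LPS} construct a $(\pi+1)$-regular graph on $\rho(\rho^2-1)$ or $\rho(\rho^2-1)/2$ vertices, with girth at least $2\log_\pi\rho$ and second largest eigenvalue at most $2\sqrt\pi$.

Every interval $[x,2x]$ with $x$ large contains a prime congruent to $1$ modulo $4$. Choose $\pi\in[d,2d]$, and then $\rho\in[x,2x]$ with $x=2(N/\pi)^{1/3}$. Then $\rho>\pi$ and $\rho\ge N^{1/4}$, which gives the bounds on size and girth. If $A$ is the adjacency matrix, then $\mathbf 1_U^{\top}A\mathbf 1_U\le D|U|^2/V+2\sqrt D|U|$, and the left side is twice the number of edges spanned by $U$.
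\end{proof}

\section{Proof of Proposition~\ref{prop:opt}}\label{app:opt}

We replace the block code by one made of random gates, in the manner of~\cite{CMZ}. Assume that $p=p_X$ has full support on $q\ge2$ symbols, and let $\pmin$ and $p_{\max}$ be its smallest and largest probabilities. Put
\[
b=\lceil C\eps^{-2}\log(1/\eps)\rceil,\qquad m=\lceil(H(p)+\eps/2)b\rceil,\qquad k=\lceil C'\log b\rceil ,
\]
where $C'$, and then $C$, are large constants depending on $p$.

For each $i\in[b]$, choose independently $k$ uniform positions in $[m]$, with replacement, and a table $\{0,1\}^k\to\cX$ with i.i.d.$\sim p$ entries. A word $c\in\{0,1\}^m$ \emph{represents} $x\in\cX^b$ if, for every $i$, the $i$th table maps the $k$ chosen bits of $c$ to $x_i$.

Write $p(x)=\prod_ip(x_i)$. By Hoeffding's inequality, $p(X^b)\ge2^{-m+\eps b/4}$ except with probability $b^{-2}/2$. Fix an $x$ that satisfies this inequality, and let $W$ count the words that represent it. Two words at distance $j$ agree on the $k$ chosen positions with probability $\theta_j=(1-j/m)^k$. Therefore
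\[
\frac{\bE W^2}{(\bE W)^2}=\sum_{j=0}^m2^{-m}\binom mj\prod_{i=1}^b\Big(1+\theta_j\Big(\frac1{p(x_i)}-1\Big)\Big).
\]
Let $c_1=(1-p_{\max})/2$. Since $m=O(b)$, we can choose a constant $\alpha>0$ such that $\binom mj\le e^{c_1b}$ for all $j<\alpha m$.

For $j\ge\alpha m$, the product is at most $\exp(be^{-\alpha k}/\pmin)\le1+b^{-3}$.

For $j<\alpha m$, the product is at most
\[
p(x)^{-1}\exp\big(-2c_1b(1-\theta_j)\big)\le p(x)^{-1}\exp\big(-c_1b\min\{kj/m,1\}\big).
\]
For large $C'$ we also have $\binom mj\le m^j\le e^{c_1bkj/m}$. So the last exponential cancels $\binom mj$, and each such term is at most $2^{-m}/p(x)\le2^{-\eps b/4}$.

Altogether the ratio is at most $1+2b^{-3}$, and Chebyshev's inequality gives $\Pr[W=0]\le2b^{-3}$. Hence, for some choice of positions and tables, $X^b$ has a representing word except with probability at most $b^{-2}$.

Call a block long if it has no representing word. A record now holds a flag, a pointer, and the lexicographically first representing word if there is one. A long block is stored verbatim in its slot. Apart from the block code, the analysis of Section~\ref{sec:avg} used only that $b$ is large and that blocks are long with probability at most $b^{-2}$. It therefore gives the stated error probability and rate $H(p)+\eps/2+O(1/\sqrt b)\le H(p)+\eps$.

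Decoding a symbol takes $k+O(\log b)$ probes. An update rewrites one record, at cost $O(b)$, and spends $O(1)$ further probes on average on the long blocks.\qed

\end{document}
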